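\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Peaks of higher order solutions]{The width and the energy of the peaks of higher order solutions of the derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the higher order positons and rogue waves of the derivative nonlinear Schr\"odinger equation uniformly in the order $k$. For all values of the free parameters, the root mean square amplitude on an interval $I$ is at most a constant plus an explicit multiple of $(k/|I|)^{1/3}$, and this rate is attained. For the fundamental solution of height $H$ we determine the size of the wave at all scales, and we show that the flanks of its peak obey the law $|q|^3\,|x-3t|q|^2|\sim H/2$. The central peak has width $k^{-2}$, duration $k^{-4}$ and bounded pulse energy. It therefore carries less energy than the corresponding peak of the nonlinear Schr\"odinger equation, contrary to a conjecture of Zhang, Guo, Xu, Wu and He.
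\end{abstract}

\maketitle

\noindent{\bf Keywords}: Higher-order rogue wave. Higher-order positon. Darboux transformation. Large order. Derivative nonlinear Schr\"odinger equation.

\section{{\bf Introduction}}

The derivative nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{dnls}
\ii q_t-q_{xx}+\ii(|q|^2q)_x=0
\end{equation}
is a model for Alfv\'en waves in a magnetized plasma \cite{Mj} and for the self-steepening of short optical pulses \cite{TJ}. Kaup and Newell \cite{KN} showed that it is integrable.

Xu, He and Wang \cite{XHW} wrote its Darboux transformation with determinants and found the first order rogue wave. Guo, Ling and Liu \cite{GLL} reached higher orders with a generalized Darboux transformation. Zhang, Guo, Xu, Wu and He \cite{Z} gave determinant formulae for the positons and rogue waves of every order $k$. From plots with $k\le7$ they read off the peak intensity $(2k+1)^2$ on a unit background. They also conjectured that the central peak holds more energy than that of the rogue wave of the nonlinear Schr\"odinger (NLS) equation.

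Later work on \eqref{dnls} has mostly kept the order fixed. Yang, Chen and Yang \cite{YCY} obtained Schur polynomial formulae and computed the height for $k\le6$. The patterns that appear for large parameters are described in \cite{YY,LL}. Liu and Guo \cite{LG} proved that the heights of synchronized solitons add, and studied the concentration of three-soliton collisions numerically. We know of no estimate of the width or the energy of a DNLS peak that is uniform in the order.

More is known for the NLS equation. The height is found in \cite{WYWH}. Bilman, Ling and Miller \cite{BLM} proved that the fundamental rogue wave has a limit on the scales $x\sim k^{-1}$, $t\sim k^{-2}$. The limit had appeared in work of Suleimanov \cite{Su}. Multiple-pole solitons and the far field are treated in \cite{BB,BM}. The large order results of \cite{BLM,BB,BM} rest on Riemann--Hilbert analysis.

Here we work with the Darboux matrix directly and obtain three results.
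\begin{itemize}
\item Every rogue wave of order $k$ on a background of amplitude $c$, with any parameters, satisfies
\[
\Big(\frac1{|I|}\int_I|q|^2dx\Big)^{1/2}\le 3c+\Big(\frac{32kc}{|I|}\Big)^{1/3}
\]
at every time and on every interval $I$. A similar inequality holds over any seed.
\item The fundamental positon or rogue wave of height $H$ has local amplitude comparable to $\min\{H,(H/|x|)^{1/3},(H/|t|)^{1/5}\}$ wherever this quantity is large. On the flanks of the peak, $|q|^2$ is asymptotic to an explicit solution of the Hopf equation.
\item The pulse energy of the central peak stays bounded as $k\to\infty$, while for the NLS equation it grows at least linearly in $k$.
\end{itemize}
Three of our tools are borrowed. The first is the classical Pr\"ufer angle. The second is a differential equation in the spectral parameter, of the kind used for the NLS equation in \cite{Su,BLM}. The third is the integration by parts behind the adiabatic theorem \cite{Ka}.

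Section 2 recalls the Darboux transformation and proves the inequality for arbitrary parameters. Section 3 treats the fundamental solutions and the conjecture. Section 4 gives our conclusions.

\section{{\bf Higher order solutions with arbitrary parameters}}

Write $\rho=|q|^2$, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Equation \eqref{dnls} is the compatibility condition of
\begin{equation}\label{lax}
\Psi_x=U\Psi,\qquad \Psi_t=V\Psi,
\end{equation}
where
\[
U=\ii\lambda^2\sigma_3+\lambda Q,\qquad
V=\ii(2\lambda^4-\rho\lambda^2)\sigma_3+2\lambda^3Q+\lambda V_1,
\]
\[
Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad
V_1=\begin{pmatrix}0&-\ii q_x-\rho q\\-\ii\bar q_x+\rho\bar q&0\end{pmatrix}.
\]
For real $\lambda$, both $U$ and $V$ lie in $su(2)$. All matrix norms are operator norms.

\medskip\noindent{\bf 2.1. The Darboux transformation}\medskip

The two-fold transformation of \cite{XHW}, which is the case $n=2$ of \cite[Lemma 1]{Z}, can be written as follows. We call it a \emph{step}.

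\begin{lemma}[\cite{XHW}]\label{step}
Let $(f,g)^T\ne0$ solve \eqref{lax} at $\lambda=\mu$, where $\re\mu>0$ and $\im\mu\ne0$. Put
\[
\Delta=\mu|f|^2+\bar\mu|g|^2,\qquad \delta=\arg\Delta\in\big(-\tfrac\pi2,\tfrac\pi2\big),\qquad
v=-\frac{8(\re\mu)(\im\mu)f\bar g}{\bar\Delta},
\]
\[
T=e^{-2\ii\delta\sigma_3}
\begin{pmatrix}\lambda^2-|\mu|^2e^{2\ii\delta}&\frac\ii2v\lambda\\[2pt]
\frac\ii2\bar v\lambda&\lambda^2-|\mu|^2e^{-2\ii\delta}\end{pmatrix}.
\]
Then $\tilde q=e^{-4\ii\delta}(q+v)$ solves \eqref{dnls}, and $\Psi\mapsto T\Psi$ maps solutions of \eqref{lax} for $q$ to solutions for $\tilde q$.
\end{lemma}

A direct calculation gives
\begin{equation}\label{v}
\tfrac1{16}|v|^2+|\mu|^2\sin^2\delta=(\im\mu)^2,\qquad
\det T=(\lambda^2-\mu^2)(\lambda^2-\bar\mu^2).
\end{equation}
For real $\lambda$, the matrix $T/\sqrt{\det T}$ lies in $SU(2)$. The coefficient of $\lambda^2$ in the $(1,1)$ entry of $T_x+TU=\tilde UT$ gives
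\begin{equation}\label{mass}
|\tilde q|^2-|q|^2=-4\delta_x .
\end{equation}

The $2k$-fold determinant formula of \cite{XHW} is the composition of $k$ steps. The positons, rational traveling waves and rogue waves of \cite{Z}, with any values of the parameters $S_j$ used there, are limits of this formula. So we let $q^{[2k]}$ denote the result of $k$ steps with eigenvalues $\mu_1,\dots,\mu_k$ applied to a smooth seed $q$, or any pointwise limit of such solutions with convergent eigenvalues. Put
\[
B=\sum_{j=1}^k|\im\mu_j|,\qquad \beta=\max_j|\im\mu_j|.
\]
By \eqref{v}, $|q^{[2k]}|\le|q|+4B$. This familiar bound on the height is linear in $k$. The next result shows that the mean amplitude grows much more slowly.

\medskip\noindent{\bf 2.2. The mean amplitude on an interval}\medskip

At a fixed time, write $\langle q\rangle_I=(|I|^{-1}\int_I|q|^2dx)^{1/2}$.

\begin{proposition}\label{P1}
For every time and every bounded interval $I$,
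\begin{equation}\label{rms}
\big|\langle q^{[2k]}\rangle_I-\langle q\rangle_I\big|\le4\beta+4\Big(\frac B{|I|}\Big)^{1/3}.
\end{equation}
More precisely, if $\epsilon=|\langle q^{[2k]}\rangle_I-\langle q\rangle_I|-4\beta$ is positive, then
\begin{equation}\label{rms2}
\big(\langle q^{[2k]}\rangle_I+\langle q\rangle_I\big)\,\epsilon^2\le 64B/|I|.
\end{equation}
\end{proposition}

\begin{proof}
By dominated convergence it is enough to treat $k$ genuine steps. Take $\lambda=\ii\eta$ with $\eta>2\beta$, and let $\vartheta$ be a real solution on $I$ of
\begin{equation}\label{pr}
\vartheta_x=-2\eta^2+2\eta\re(qe^{-\ii\vartheta}).
\end{equation}
This equation says that $e^{\ii\vartheta}$ is the ratio of the components of a solution of $\Psi_x=U\Psi$. For one step,
\[
T(\ii\eta)\binom{e^{\ii\vartheta}}1=-\eta^2\binom{e^{\ii(\vartheta-2\delta)}Z}{e^{2\ii\delta}\bar Z},\qquad
Z=1+\frac{|\mu|^2}{\eta^2}e^{2\ii\delta}+\frac v{2\eta}e^{-\ii\vartheta}.
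\]
Put $X+\ii Y=|\mu|e^{\ii\delta}/\eta$, $m=|v|/(4\eta)$ and $s=|\im\mu|/\eta<\frac12$. By \eqref{v}, $m^2+Y^2=s^2$. Hence
\[
\re Z\ge1+X^2-s^2+m^2-2m\ge1+X^2-2s>0,
\]
\[
|\im Z|\le2|XY|+2m\le2s\sqrt{1+X^2}.
\]
The quotient of these two bounds is largest at $X=0$. So the principal argument of $Z$ is smooth in $x$, and
\[
|\arg Z|\le\frac{2s}{1-2s}\le\frac{2|\im\mu|}{\eta-2\beta}.
\]

By Lemma \ref{step}, $\tilde\vartheta=\vartheta-4\delta+2\arg Z$ solves \eqref{pr} with $\tilde q$ in place of $q$. Repeating this $k$ times and using \eqref{mass}, we get a solution $\vartheta^{[2k]}$ for $q^{[2k]}$ such that
\[
\vartheta^{[2k]}_x-\vartheta_x=|q^{[2k]}|^2-|q|^2+2\sum_{j=1}^k\partial_x\arg Z_j .
\]
By \eqref{pr}, the left side is at most $2\eta(|q^{[2k]}|+|q|)$ in modulus. Average over $I$ and apply the Cauchy--Schwarz inequality:
\[
\big|\langle q^{[2k]}\rangle_I^2-\langle q\rangle_I^2\big|
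\le2\eta\big(\langle q^{[2k]}\rangle_I+\langle q\rangle_I\big)+\frac{8B}{|I|(\eta-2\beta)}.
\]
The choice $\eta=2\beta+\epsilon/4$ gives \eqref{rms2}. The first factor in \eqref{rms2} is at least $\epsilon$, so \eqref{rms} follows.
\end{proof}

\medskip\noindent{\bf 2.3. Positons and rogue waves}\medskip

In \cite{Z} all the eigenvalues tend to one value, which we write as $\lambda_1=\alpha-\ii\beta$ with $\alpha,\beta>0$. Thus $B=k\beta$. There are two cases.

\begin{itemize}
\item Positons. The seed is zero, and we set $c=0$. Then
\[
\langle q^{[2k]}\rangle_I\le4\beta+4(k\beta/|I|)^{1/3}.
\]
The same bound holds for the rational traveling waves, where $\alpha\to0$.

\item Rogue waves. The seed is $ce^{\ii(ax+bt)}$ with $c>0$, $b=a(a-c^2)$ and $2a>c^2$. Here $\alpha=\frac12\sqrt{2a-c^2}$ and $\beta=c/2$, and \eqref{rms} is the inequality stated in the introduction.
\end{itemize}

Suppose that a rogue wave of order $k$, of any pattern, has amplitude at least $h>3c$ throughout $I$. The function $y/(y-3c)^2$ decreases for $y>3c$, so \eqref{rms2} gives
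\begin{equation}\label{peak}
|I|\le\frac{32kc}{h(h-3c)^2},\qquad \int_I|q^{[2k]}|^2dx\le\frac{32kc\,h}{(h-3c)^2}.
\end{equation}
At a given order, the bounds on both the width and the energy of a peak thus decrease with its height.

\section{{\bf The structure of the fundamental solutions}}

The \emph{fundamental solution} of order $k$ is obtained from either seed by $k$ steps at $\mu=\lambda_1$. Each step uses the eigenfunction of the current solution that equals $(1,1)^T$ at the origin. In this section $q$ denotes this solution, and $r=|\lambda_1|$.

At the origin each step has $\delta=0$ and $v=4\beta$, so
\begin{equation}\label{T0}
T(0,0,\lambda)=(\lambda^2-r^2)I+2\ii\beta\lambda\sigma_1 .
\end{equation}
The height is therefore
\[
H=q(0,0)=\max|q|=c+4k\beta ,
\]
which is $(2k+1)c$ for rogue waves.

These are the positons and the fundamental patterns of \cite{Z}. Indeed, the eigenfunctions of \cite{XHW} with $D_1=D_2=1$, on which those solutions are built, are multiples of $(1,1)^T$ at the origin. Matrices of the form \eqref{T0} preserve that direction, and each step depends continuously on its eigenvalue.

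We use the scale
\[
\Lambda=\Lambda(x,t)=\min\Big\{H,\ \Big(\frac H{|x|}\Big)^{1/3},\ \Big(\frac H{|t|}\Big)^{1/5}\Big\},\qquad N=\frac H\Lambda\ge1 .
\]
The letter $C$ and the symbol $O$ refer to absolute constants, and $K$ is a sufficiently large absolute constant. None of them depends on $k$, the seed, $\lambda_1$, $x$ or $t$. A dot denotes $\lambda\partial_\lambda$.

\medskip\noindent{\bf 3.1. An equation in the spectral parameter}\medskip

Let $d=\det T=(\lambda^2-r^2)^2+4\beta^2\lambda^2$. For $|\lambda|>r$, choose $\sqrt d\sim\lambda^2$ and define the odd function $\chi$ by
\[
\sqrt d\,e^{\pm\ii\chi}=\lambda^2-r^2\pm2\ii\beta\lambda,\qquad\chi(\infty)=0 .
\]
Then $T(0,0,\lambda)=\sqrt d\,e^{\ii\chi\sigma_1}$ and $\chi'=-2\beta(\lambda^2+r^2)/d$.

Let $\Phi$ and $\Phi_0$ be the matrix solutions of \eqref{lax}, for $q$ and for the seed, that equal $I$ at the origin. They are entire in $\lambda$ and unitary for real $\lambda$, and
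\[
\Phi=T_k\cdots T_1\,\Phi_0\,T(0,0,\lambda)^{-k}.
\]
For the zero seed, $\Phi_0=e^{\ii\Theta\sigma_3}$ with $\Theta=\lambda^2x+2\lambda^4t$, and we put $D_0=I$. For the plane wave, $a=2r^2$ and $c=2\beta$, and
\[
(\lambda^2-\tfrac a2)\sigma_3+c\lambda\sigma_2=\sqrt d\,e^{\ii\chi\sigma_1/2}\sigma_3e^{-\ii\chi\sigma_1/2}.
\]
It follows that $\Phi_0=D_0e^{\ii\Theta\sigma_3}e^{-\ii\chi\sigma_1/2}$, where
\[
D_0=e^{\ii(ax+bt)\sigma_3/2}e^{\ii\chi\sigma_1/2},\qquad
\Theta=\big(x+(2\lambda^2+a-c^2)t\big)\sqrt d .
\]
Put $\nu=H/(4\beta)$, which is $k$ or $k+\frac12$. In both cases
\begin{equation}\label{Psi}
\Psi:=\Phi\,e^{\ii\nu\chi\sigma_1}=D\,e^{\ii\Theta\sigma_3},\qquad
D=\frac{T_k}{\sqrt d}\cdots\frac{T_1}{\sqrt d}\,D_0 .
\end{equation}

The matrix $D$ is analytic for $r<|\lambda|\le\infty$. It has determinant one, it is diagonal at $\infty$, and $D(-\lambda)=\sigma_3D(\lambda)\sigma_3$. The function $\Theta-\lambda^2x-2\lambda^4t$ is even and analytic in the same region.

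By \eqref{v}, $|v|\le4\beta$ and $r|\sin\delta|\le\beta$. So for $|\lambda|\ge4r$, each factor of $D$ is a diagonal unitary matrix independent of $\lambda$, multiplied by $I+O(\beta/|\lambda|)$. For real $\lambda$ the factors are unitary, so the norms of their logarithmic derivatives add. With $R=D\sigma_3D^{-1}$, this and Cauchy's estimate give
\begin{equation}\label{DR}
\|R\|\le e^{CH/|\lambda|}\quad(|\lambda|\ge4r),\qquad
\|\dot DD^{-1}\|\le\frac{CH}\lambda\quad(\lambda\ge8r).
\end{equation}

Define $A=\dot\Psi\Psi^{-1}$. The two forms of $\Psi$ in \eqref{Psi} give
\begin{equation}\label{A}
A=\dot\Phi\Phi^{-1}+\ii\nu\dot\chi\,\Phi\sigma_1\Phi^{-1}=\dot DD^{-1}+\ii\dot\Theta R .
\end{equation}
By the first form, $d(\lambda)A(\lambda)$ is entire. By the second, it is $O(\lambda^8)$ at infinity. Hence it is a polynomial of degree at most $8$, \emph{whatever the order $k$}. The symmetries of $\Psi$ show that
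\[
A=\begin{pmatrix}\ii p&w\\-w^*&-\ii p\end{pmatrix},\qquad
p=\sum_{\substack{j\le4\\ j\ {\rm even}}}p_j\lambda^j,\qquad
w=\sum_{\substack{j\le3\\ j\ {\rm odd}}}w_j\lambda^j ,
\]
where the $p_j$ are real and $w^*(\lambda)=\overline{w(\bar\lambda)}$. For real $\lambda$ we have $A\in su(2)$ and $\|A\|^2=\det A$.

\begin{lemma}\label{coef}
The leading coefficients satisfy
\begin{gather}
p_4=8t,\quad p_2=2x-4t\rho,\quad w_3=8tq,\quad w_1=2xq-4t(\ii q_x+\rho q),\label{lead}\\
p_0+\re(\bar qw_1)=\rho(x-t\rho).\label{p0}
\end{gather}
For every $L\ge8r$ and every $j$,
\begin{equation}\label{W}
|p_j|+|w_j|\le CW_LL^{-j},\qquad W_L=H/L+|x|L^2+|t|L^4 .
\end{equation}
\end{lemma}

\begin{proof}
Insert $\Psi=De^{\ii\Theta\sigma_3}$ into \eqref{lax}. As $\lambda\to\infty$ at a fixed point $(x,t)$, we get
\begin{equation}\label{RUV}
\ii\lambda^2R=U+O(1),\qquad2\ii\lambda^4R=V+O(1).
\end{equation}
So $A=2xU+4tV+O(1)$ by \eqref{A}, and this is \eqref{lead}.

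Next, $D^{-1}AD=\ii\dot\Theta\sigma_3+D^{-1}\dot D$. The last term has diagonal entries $O(\lambda^{-2})$ and off-diagonal entries $O(\lambda^{-1})$. Thus
\[
p^2+ww^*=\det A=(8t\lambda^4+2x\lambda^2)^2+O(\lambda^2).
\]
The coefficient of $\lambda^4$ gives \eqref{p0} multiplied by $16t$. The case $t=0$ follows by continuity.

Finally, for real $\lambda\ge8r$ we have $\|R\|=1$ and $|\dot\Theta|\le C(|x|\lambda^2+|t|\lambda^4)$. By \eqref{DR} and \eqref{A}, the polynomial $d(\lambda)A(\lambda)$ is $O(L^4W_L)$ on $[L,2L]$. Its degree is at most $8$, so it obeys the same bound on the circle $|\lambda|=L$. There $|d|\ge L^4/2$, and Cauchy's estimate gives \eqref{W}.
\end{proof}

If $\Lambda\ge8r$, we may apply \eqref{W} with $L=\Lambda$ and with $L=8r$. Since $W_\Lambda\le3N$ and $W_{8r}\le H/r$, we obtain
\begin{equation}\label{two}
|p_j|+|w_j|\le CN\Lambda^{-j},\qquad |p_j|+|w_j|\le C\frac Hr(8r)^{-j}.
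\end{equation}
By the second bound, for $|\lambda|\ge16r$,
\begin{equation}\label{exp}
\begin{aligned}
p&=p_4\lambda^4+p_2\lambda^2+p_0+O(Hr/|\lambda|^2),\\
w&=w_3\lambda^3+w_1\lambda+w_{-1}\lambda^{-1}+O(Hr/|\lambda|^2).
\end{aligned}
\end{equation}
These expansions may be differentiated by $\lambda\partial_\lambda$.

\medskip\noindent{\bf 3.2. The size of the solution}\medskip

\begin{proposition}\label{P2}
At every point of the $(x,t)$ plane, $|q|\le C(\Lambda+r)$.
\end{proposition}

\begin{proof}
If $\Lambda=H$, this follows from $|q|\le H$. Otherwise put $L=\max\{\Lambda,8r\}$. Then $H/L\le\max\{|x|L^2,|t|L^4\}$. Let $\epsilon\le1$ be a small absolute constant, to be fixed below.

If $|t|L^2\ge\epsilon|x|$, then $t\neq0$ and $W_L\le3|t|L^4/\epsilon$. The bound \eqref{W} for $w_3=8tq$ gives $|q|\le CL/\epsilon$.

Now suppose that $|t|L^2<\epsilon|x|$. Keep $x$ and $L$ fixed, and let $t'$ run from $0$ to $t$. At each point $(x,t')$ we have $W_L\le3|x|L^2$. Put $y=|q(x,t')|/L$. Then \eqref{p0} and \eqref{W} give
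\[
y^2(1-\epsilon y^2)\le C_1(1+y),
\]
where $C_1$ does not depend on $\epsilon$. At $t'=0$ the term $\epsilon y^2$ is absent. Choose $y_0\ge1$ with $y_0^2>2C_1(1+y_0)$, and set $\epsilon=1/(2y_0^2)$. Then $y<y_0$ at $t'=0$, and $y=y_0$ is impossible for every $t'$. By continuity $y<y_0$ at $t'=t$.
\end{proof}

For the lower bound we need the behavior of $A$ when $\lambda$ is small compared with $\Lambda$.

\begin{lemma}\label{small}
Let $\Lambda\ge256r$. For $8r\le\lambda\le\Lambda$,
\begin{equation}\label{inner}
\Psi^{-1}A\Psi=-\frac{\ii H}{2\lambda}\Big(\sigma_1+O\Big(\frac{r^2}{\lambda^2}+\frac{\lambda^2}{\Lambda^2}\Big)\Big).
\end{equation}
Moreover,
\begin{equation}\label{w-1}
|w_{-1}|=\frac H2\big(1+O(\sqrt{r/\Lambda})\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_x(\Phi^{-1}\Phi_\lambda)=\Phi^{-1}U_\lambda\Phi$ and $\partial_t(\Phi^{-1}\Phi_\lambda)=\Phi^{-1}V_\lambda\Phi$. We integrate from $(0,0)$ to $(0,t)$, and then to $(x,t)$.

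At a point $(0,s)$ of the first segment put $L=(H/|s|)^{1/5}\ge\Lambda$. Proposition \ref{P2} gives $|q|\le CL$. The bound \eqref{W} for $w_1$ gives $\|V_1\|\le CL^3$. So $\|V_\lambda\|\le C(H/|s|)^{3/5}$. At a point $(y,t)$ of the second segment, Proposition \ref{P2} gives $\|U_\lambda\|\le C(H/|y|)^{1/3}$. Since $\Phi$ is unitary,
\[
\|\Phi^{-1}\Phi_\lambda\|\le C\big(H^{3/5}|t|^{2/5}+H^{1/3}|x|^{2/3}\big)\le CH/\Lambda^2 .
\]
Also $\nu\dot\chi=-\frac H{2\lambda}(1+O(r^2/\lambda^2))$. The first form of $A$ in \eqref{A} now gives \eqref{inner}.

Take $\lambda=\sqrt{r\Lambda}\ge16r$. By \eqref{inner}, $\lambda\|A\|=\frac H2(1+O(r/\Lambda))$. By \eqref{two} and \eqref{exp}, $\lambda\|A\|=|w_{-1}|+O(N\lambda)$. Comparing the two gives \eqref{w-1}.
\end{proof}

\begin{proposition}\label{P3}
Let $\Lambda=\Lambda(x,t)\ge Kr$, and let $J$ be the interval of length $\Lambda^{-2}$ centered at $x$. Then, at time $t$,
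\begin{equation}\label{local}
\Lambda/C\le\langle q\rangle_J\le\max_J|q|\le C\Lambda .
\end{equation}
If $Kr\le h\le H/K$, the area of the set $\{(x,t):|q|>h\}$ lies between $H^2/(Ch^8)$ and $CH^2/h^8$.
\end{proposition}

\begin{proof}
Since $\Lambda^{-2}\le H/\Lambda^3$, we have $\Lambda/2\le\Lambda(y,t)\le2\Lambda$ for $y\in J$. So the upper bound in \eqref{local} follows from Proposition \ref{P2}, and \eqref{two} and \eqref{w-1} hold throughout $J$.

The equations $\Psi_x=U\Psi$ and $\dot\Psi=A\Psi$ imply $A_x=\dot U+[U,A]$. The $(1,2)$ entry is $w_x=\lambda q+2\ii\lambda^2w-2\ii\lambda qp$. In particular,
\begin{align*}
\partial_xw_3&=2\ii w_1-2\ii qp_2,\\
\partial_xw_1&=q+2\ii w_{-1}-2\ii qp_0,\\
\partial_xw_{-1}&=2\ii w_{-3}-2\ii qp_{-2}.
\end{align*}
By the third equation and the second bound in \eqref{two}, $w_{-1}$ varies by $O(Hr/\Lambda)$ over $J$.

Take a smooth $\varphi\ge0$ supported in $J$, with integral one and $|\varphi^{(j)}|\le C\Lambda^{2j+2}$ for $j\le2$. By \eqref{w-1}, $|\int\varphi w_{-1}|\ge H/4$ if $K$ is large. Now eliminate $w_{-1}$ and $w_1$ with the first two equations, and integrate by parts. Since $w_3=8tq$, every remaining term contains a factor $q$:
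\[
\frac H4\le C\Big(|t|\Lambda^4+\Lambda^2\max_J|p_2|+\max_J|p_0|+1\Big)\Lambda^2\int_J|q|\le CN\langle q\rangle_J .
\]
This proves \eqref{local}.

By Proposition \ref{P2}, the set $\{|q|>h\}$ lies in the rectangle $|x|\le CH/h^3$, $|t|\le CH/h^5$. This gives the upper bound on its area.

For the lower bound, \eqref{local} provides an absolute $C_0\ge1$ such that $|q|>\Lambda/C_0$ on a fraction $1/C_0$ of each $J$. Put $L=C_0h$; then $2L\le H$ once $K\ge2C_0$. The times with $L\le(H/|t|)^{1/5}\le2L$ have total measure at least $H/L^5$. At each such time, $\Lambda=(H/|t|)^{1/5}$ on the segment $|x|\le H/(2L)^3$. We can center non-overlapping intervals $J$ in this segment with total length at least that of the segment. So $|q|>h$ on a set of length at least $H/(CL^3)$, and integration in $t$ finishes the proof.
\end{proof}

\medskip\noindent{\bf 3.3. The profile of the flanks}\medskip

On the two sides of the peak, the estimate \eqref{local} can be replaced by an asymptotic formula.

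\begin{proposition}\label{P4}
Suppose that $\Lambda=(H/|x|)^{1/3}$ and that
\[
Kr\le\Lambda\le H/K,\qquad |t|\Lambda^2\le|x|/K .
\]
Then
\begin{equation}\label{hopf}
|q|^3\,\big|x-3t|q|^2\big|=\frac H2\big(1+O(\kappa)\big),\qquad
\kappa=\sqrt{\frac\Lambda H}+\sqrt{\frac r\Lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Here $N=|x|\Lambda^2\ge K$. Put $\tau=|t|\Lambda^2/|x|\le1/K$. Proposition \ref{P2} gives $|q|\le C\Lambda$. So by \eqref{lead}, \eqref{two} and \eqref{exp},
\begin{equation}\label{outer}
\|A-2\ii x\lambda^2\sigma_3\|\le CN(M+\tau M^4)\qquad\text{for }|\lambda|=M\Lambda,\ M\ge1 .
\end{equation}
We will find two values of $\lambda$ at which $A$ is small, and read off \eqref{hopf} from them.

\emph{Step 1: $R$ is bounded outside a circle of radius $C\Lambda$.}
Let $S(L)$ be the maximum of $\|R\|$ on $|\lambda|=L$. It is at least $1$ and nonincreasing, and $\log S$ is convex in $\log L$ by the three circles theorem. Take $L=M\Lambda$. Convexity and \eqref{DR} give
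\[
\log S(Le^{-1/N})\le\log S(L)+N^{-1}\log S(L/e)\le\log S(L)+C .
\]
Cauchy's estimate in the variable $\log\lambda$ then gives $\|\dot R\|\le CN\,S(L)$ on $|\lambda|=L$.

Since $R=\Psi\sigma_3\Psi^{-1}$, we have $\dot R=[A,R]$. With \eqref{outer} this yields, on the same circle,
\[
|R_{12}|,\ |R_{21}|\le\epsilon S(L),\qquad\epsilon=C(M^{-1}+\tau M^2).
\]
Also $R_{11}^2=1-R_{12}R_{21}$, so $S(L)\le1+2\epsilon S(L)$. For a suitable absolute $M=M_0$ and for large $K$, we have $\epsilon\le\frac14$ and hence $S(M_0\Lambda)\le2$. As $R(\infty)=\sigma_3$, it follows that
\begin{equation}\label{Rb}
\|R-\sigma_3\|+\|\dot R\|\le C\Lambda/|\lambda|\qquad\text{for }|\lambda|\ge2M_0\Lambda .
\end{equation}

\emph{Step 2: $A$ nearly vanishes at a real point.}
We claim that, for some absolute $M$, there is $\lambda_*\in[\Lambda/M,M\Lambda]$ with
\begin{equation}\label{cross}
\|A(\lambda_*)\|\le C\sqrt N .
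\end{equation}
We may assume that $A\ne0$ on this interval. Put $E=A/\|A\|$.

At $\lambda=\Lambda/M$, \eqref{inner} gives $\Psi^{-1}E\Psi=-\ii\sigma_1+O(M^{-2}+M^2K^{-2})$. At $\lambda=M\Lambda$, \eqref{outer} and \eqref{Rb} give $E=\pm\ii R+O(M^{-1}+\tau M^2)$, so $\Psi^{-1}E\Psi$ is equally close to $\pm\ii\sigma_3$. Since $\|\sigma_1\pm\sigma_3\|=\sqrt2$, we can fix $M$ so that, for large $K$, the two end values of $\Psi^{-1}E\Psi$ differ by at least $1$ in norm.

In $su(2)\cong\mathbb R^3$ the vector $\dot E$ is orthogonal to $A$. Therefore
\[
Y=-\frac{[\dot A,A]}{4\|A\|^3}\qquad\text{satisfies}\qquad[Y,A]=\dot E,\qquad\|Y\|\le\frac{\|\dot A\|}{2\|A\|^2}.
\]
Using $\dot\Psi=A\Psi$, we obtain
\[
\lambda\partial_\lambda\big(\Psi^{-1}(E-Y)\Psi\big)=-\Psi^{-1}\dot Y\Psi .
\]
As $\Psi$ is unitary, $2\max\|Y\|$ plus the total variation of $Y$ is at least $1$.

Each real component of $Y$ is a rational function of bounded degree times $(\det A)^{-3/2}$. It therefore has a bounded number of intervals of monotonicity, and the variation of $Y$ is at most $C\max\|Y\|$. Hence $\|A\|^2\le C\|\dot A\|$ at some point of the interval. There $\|\dot A\|\le CN$ by \eqref{two} and \eqref{exp}. This proves \eqref{cross}.

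\emph{Step 3: the second point.}
Define the linear function $\ell(\zeta)=-4\ii tq_x\zeta+w_{-1}-qp_0$. By \eqref{lead} and \eqref{exp},
\[
\lambda w-qp=\ell(\lambda^2)+O(Hr/\Lambda)\qquad\text{for }|\lambda|\ge\Lambda/M .
\]
So \eqref{cross} gives $\ell(\lambda_*^2)=O(\kappa H)$.

Suppose that $t\ne0$. For real $\zeta=\lambda^2$ with $|\zeta|\ge\Lambda^2$, the function $p$ is real, and
\[
p=\zeta\big(8t\zeta+2x(1+O(\tau))\big)+O(N).
\]
At $\zeta=-x/(8t)$ and at $\zeta=-x/(2t)$ the first term has opposite signs, and its modulus is at least $N/(16\tau)$. So $p$ vanishes at some $\lambda_{**}$ with $|\lambda_{**}|^2\ge K\Lambda^2/8$.

The $(1,2)$ entry of $\dot R=[A,R]$ is $\dot R_{12}=2\ii pR_{12}-2wR_{11}$. With \eqref{Rb}, it gives $\lambda w=O(\Lambda)$ at $\lambda_{**}$. Hence $\ell(\lambda_{**}^2)=O(\kappa H)$ as well. For large $K$ the points $\lambda_*^2$ and $\lambda_{**}^2$ are at least $\Lambda^2$ apart, so
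\[
\Lambda^2tq_x=O(\kappa H),\qquad w_{-1}-qp_0=O(\kappa H).
\]
If $t=0$, both relations follow from the first point alone.

By \eqref{lead} and \eqref{p0},
\[
p_0=-\rho(x-3t\rho)-4t\im(\bar qq_x).
\]
Thus $w_{-1}=-q\rho(x-3t\rho)+O(\kappa H)$. Taking moduli and using \eqref{w-1}, we arrive at \eqref{hopf}.
\end{proof}

The left side of \eqref{hopf} increases with $|q|$ in the range $|q|\le C\Lambda$, so the formula determines $|q|$ with relative error $O(\kappa)$. It says that the intensity follows the solution of the Hopf equation
\[
\rho_t+3\rho\rho_x=0,\qquad \rho(x,0)=\Big(\frac H{2|x|}\Big)^{2/3}.
\]
The limiting profile depends only on $H$, and it is the same for positons and rogue waves.

Proposition \ref{P4} also shows that the rate in Proposition \ref{P1} cannot be improved. Fix the seed and $\lambda_1$. Take $t=0$ and $I$ centered at the origin, with $k^2|I|\to\infty$ and $|I|/k\to0$. The part $|x|\le K^3H^{-2}$ of $I$ contributes $O(1)$ to $\int_I\rho$, because $\rho\le H^2$. Integrating \eqref{hopf} over the rest, we find
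\[
\langle q\rangle_I\sim\sqrt3\,(H/|I|)^{1/3}\sim\sqrt3\cdot4^{1/3}\,(B/|I|)^{1/3}.
\]
So the exponent $1/3$ in \eqref{rms} is optimal. The best coefficient in front of $(B/|I|)^{1/3}$ lies between $\sqrt3\cdot4^{1/3}>2.74$ and $4$.

\medskip\noindent{\bf 3.4. The central peak}\medskip

The \emph{central peak} is the component containing the origin of the set where the intensity exceeds half its maximum. The word ``energy'' is not defined in \cite{Z}. We use the pulse energy
\[
\mathcal E_k=\int|q(x,0)|^2dx ,
\]
taken over the half-maximum interval about $x=0$. Let $\mathcal E_k^{\rm NLS}$ be the same quantity for the fundamental rogue wave $\psi_k$ of
\[
\ii\psi_t+\tfrac12\psi_{xx}+(|\psi|^2-1)\psi=0 .
\]

\begin{proposition}\label{P5}
If $H\ge Kr$, the central peak of $q$ contains the rectangle $|x|\le H^{-2}/C$, $|t|\le H^{-4}/C$. It is contained in the rectangle $|x|\le CH^{-2}$, $|t|\le CH^{-4}$. For the rogue waves on any fixed background,
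\[
\frac1C\le\liminf_{k\to\infty}\mathcal E_k\le\limsup_{k\to\infty}\mathcal E_k\le16\sqrt2,
\qquad\text{whereas}\qquad\liminf_{k\to\infty}\frac{\mathcal E_k^{\rm NLS}}k>0 .
\]
\end{proposition}

\begin{proof}
The outer rectangle comes from Proposition \ref{P2}.

For the inner one, write $R=\sum_{j\ge0}R_j\lambda^{-j}$. By \eqref{DR} on the circle $|\lambda|=H$, we have $\|R_j\|\le CH^j$. By \eqref{RUV}, $V_1=2\ii R_3$, so $|q_x|\le CH^3$. The equation $R_x=[U,R]$ gives $\partial_xR_3=[\ii\sigma_3,R_5]+[Q,R_4]$. Since \eqref{dnls} reads $Q_t=\partial_xV_1$, it follows that $|q_t|\le CH^5$. Together with $q(0,0)=H$, these bounds give the inner rectangle and $\mathcal E_k\ge1/C$.

The upper bound on $\mathcal E_k$ is \eqref{peak} with $h=(2k+1)c/\sqrt2$.

For the NLS equation, $\max|\psi_k|=|\psi_k(0,0)|=2k+1$ \cite{WYWH,BLM}. Let $k=2n$ or $k=2n-1$. By \cite[Theorem 1]{BLM}, $n^{-1}|\psi_k(X/n,T/n^2)|$ converges locally uniformly to a continuous function, whose value at the origin is $4$. So there is $X_0>0$ such that, for large $k$,
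\[
|\psi_k|>3n>(2k+1)/\sqrt2\qquad\text{for }|x|\le X_0/n,\ |t|\le X_0/n^2 .
\]
Hence $\mathcal E_k^{\rm NLS}\ge18X_0n$.
\end{proof}

The conjecture of \cite{Z} therefore fails at all large orders. The same happens if the energy is taken to be the volume under the intensity surface over the central peak. By the proof above, this volume is of order $k^{-4}$ for the DNLS equation and at least of order $k^{-1}$ for the NLS equation. Changing the background amplitude of the NLS equation only changes the constants.

\section{{\bf Conclusions}}

We have estimated the higher order solutions of the DNLS equation uniformly in their order. Proposition \ref{P1} limits the mean amplitude on any interval, for every seed and every choice of parameters, with the optimal exponent $1/3$. For the fundamental solutions, Propositions \ref{P2} and \ref{P3} give the size of the wave wherever it is large, and Proposition \ref{P4} gives the profile of its flanks. Proposition \ref{P5} shows that the DNLS and NLS rogue waves, although equally high, have very different peaks. The DNLS peak is narrower by a factor of order $k$ or more, and its pulse energy stays bounded.

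All these statements concern $|q|$ only. They therefore carry over to the gauge equivalent Chen--Lee--Liu and Gerdjikov--Ivanov equations.

Three questions are left open. We have not found the best coefficient in \eqref{rms}. We have proved \eqref{hopf} only in a region $|t|\le K^{-1}H^{-2/3}|x|^{5/3}$, and have not located the curve on which this law breaks down. Our estimates also do not decide whether the count of small peaks reported in \cite{Z} persists at large order.

\end{document}
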